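\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of the unified Erd\H{o}s-P\'osa theorem]{A short proof of the unified Erd\H{o}s-P\'osa theorem for cycles in group-labelled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cycles have the Erd\H{o}s-P\'osa property, but odd cycles do not.
Gollin, Hendrey, Kwon, Oum, and Yoo determined the obstructions to this property when the edges are labelled by boundedly many abelian groups and a cycle must avoid boundedly many values in each group.
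We give a short proof of their structural theorem in its full generality.
Apart from textbook results, it uses only the grid theorem and Wollan's theorem on non-zero paths, both of which the original proof also uses.
The main tool is a deletion lemma, which lets us set aside first a wall and then its handles, one at a time, without revising an earlier choice.
\end{abstract}

\keywords{Erd\H{o}s-P\'osa property, group-labelled graph, wall}
\subjclass[2020]{05C38, 05C70, 05C78}

\maketitle

\section{Introduction}
\label{sec:intro}

By a theorem of Erd\H{o}s and P\'osa~\cite{EP} from 1965, if a graph has no $k$ disjoint cycles, then $O(k\log k)$ vertices suffice to meet all of its cycles.
Thomassen~\cite{Thomassen} obtained a bound of this kind for cycles of length divisible by a fixed integer.
For odd cycles there is no such bound, and Reed~\cite{Reed} showed that Escher walls are the only reason.
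Dejter and Neumann-Lara~\cite{DN} asked for which $\ell$ and $z$ there is a bound for cycles of length $\ell$ modulo~$z$.

Gollin, Hendrey, Kwon, Oum, and Yoo~\cite{GHKOY} answered this question by working with graphs whose edges are labelled by an abelian group, where the \emph{value} of a cycle is the sum of its labels.
The positive part of their answer is a special case of the following result.

\begin{theorem}[{\cite[Theorem~1.3]{GHKOY}}]
\label{thm:ep}
For all positive integers $m$, $\omega$, and $k$, there is an integer $f$ with the following property.
Let $\Gamma$ be a product of abelian groups $\Gamma_1,\dots,\Gamma_m$, let $\Omega_j\subseteq\Gamma_j$ have size at most $\omega$ for each $j$, and let $A:=\prod_{j}(\Gamma_j\setminus\Omega_j)$.
Suppose that
\begin{enumerate}[label=(\arabic*)]
\item\label{ep1} $\gen{2a}$ meets $A$ whenever $a\in A$, and
\item\label{ep2} whenever three elements of $\Gamma$ generate a subgroup meeting $A$, so do two of them.
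\end{enumerate}
Then every $\Gamma$-labelled graph has $k$ disjoint cycles with values in $A$, or a set of at most $f$ vertices meeting all such cycles.
\end{theorem}

\subsection*{The structural theorem}
The main theorem of~\cite{GHKOY}, stated below as Theorem~\ref{thm:main}, assumes neither~\ref{ep1} nor~\ref{ep2}.
It has a third outcome, an obstruction made of a wall and several regularly arranged sets of paths, called handles.
The original proof imports nine results from an earlier paper of Gollin, Hendrey, Kawarabayashi, Kwon, and Oum~\cite{GHKKO}.
At its core is a nested recursion: each time new handles are found, the wall shrinks and the old handles are thinned out and sometimes regrouped.

We prove the same theorem without using any lemma of~\cite{GHKOY} or~\cite{GHKKO}.
There are three main simplifications.
\begin{itemize}
\item The nested recursion is replaced by a deletion lemma (Lemma~\ref{lem:delete}).
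Roughly, if the paths between some terminals generate a value in $A$ even after the removal of any few vertices, then among many disjoint connected subgraphs containing terminals, one can be deleted entirely without losing this property.
We use it once to set aside a wall and then once for each handle.
\item The group theory is reduced to one application of Ramsey's theorem for triangles (Lemma~\ref{lem:triangle}) and two union bounds.
Positions and values of handles are made regular in a single step, after all handles have been found.
\item Both the packing and the half-integral packing are read off from non-crossing matchings on a line (Lemma~\ref{lem:close}).
There is no need to merge sets of handles recursively or to route them to separate subwalls.
\end{itemize}

\subsection*{Related work}
We keep the outline of~\cite{GHKOY}, which leads from a tangle to a wall, then to handles, and finally to cycles.
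The splicing of handles and the extremal choice of parities in Lemma~\ref{lem:handlebars} also come from that paper.
The tangle argument is standard; see~\cite{Reed,Wollan2011,HJW}.
The division of the coordinates into those that vanish on the wall and those that can be adjusted inside it is from~\cite{GHKKO}.
Lemma~\ref{lem:clean}, for which we give a direct proof, is a variant of Thomassen's theorem on divisible subwalls~\cite{Thomassen} and of its extension in~\cite[Section~5]{GHKKO}.

The closest relatives of the deletion lemma are~\cite[Lemma~27]{HJW} and the lemmas of~\cite[Section~6]{GHKKO}.
We owe to them the ideas of minimising the number of edges outside a given family of paths and of trying many disjoint parts of a wall.
Smaller debts are recorded where they arise.
The method of~\cite{GHKOY} has since been adapted to paths by Kwon and Yoo~\cite{KY}, but we know of no other proof of Theorem~\ref{thm:main}.

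\subsection*{Overview}
Section~\ref{sec:prelim} contains the notation and the quoted results, and Section~\ref{sec:statement} states the main theorem.
Section~\ref{sec:groups} deals with groups.
We find the wall in Section~\ref{sec:wall}, collect its handles in Section~\ref{sec:handles}, and arrange them in Section~\ref{sec:handlebars}.
Section~\ref{sec:proof} combines these steps, and Section~\ref{sec:applications} derives Theorem~\ref{thm:ep}.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple, \emph{disjoint} means vertex-disjoint, and $[n]:=\{1,\dots,n\}$.
For a set $N$ of vertices, an \emph{$N$-path} is a path with at least one edge that meets $N$ exactly in its ends.
A \emph{hitting set} for a set of subgraphs is a vertex set meeting all of them.
A set of cycles is a \emph{half-integral packing} if no vertex lies in three of them.

\subsection{Walls}
Let $c,r\ge3$.
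On the vertex set $[2c]\times[r]$, join $(i,y)$ to $(i+1,y)$, and join it to $(i,y+1)$ if $i+y$ is odd.
Removing the two vertices of degree~$1$ leaves the \emph{elementary $(c,r)$-wall}.
Its $y$-th \emph{row} is the path induced by the vertices with second coordinate $y$, and its $x$-th \emph{column} is the path induced by those with first coordinate $2x-1$ or $2x$.
We picture rows as numbered upwards and columns from left to right.

A \emph{$(c,r)$-wall} $W$ is a subdivision of this graph, with the inherited rows and columns, and its \emph{order} is $\min\{c,r\}$.
The original vertices are its \emph{nails}, and the subdivided edges are its \emph{corridors}.
We use the standard fact that a wall is a subdivision of a $3$-connected graph.

By a \emph{subwall} of $W$ we mean a wall contained in $W$ whose nails are nails of $W$.
A \emph{box} is a subwall corresponding to a translate of an elementary wall by a vector with even entries.
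Thus a box is specified by an interval of columns and an interval of rows that starts with an odd row.
For an even integer $h\ge4$, the \emph{$h$-ports} of a wall are the left ends of its rows $1,h+1,2h+1,\dots$.

\subsection{Groups}
\label{subsec:groups}
We fix positive integers $m$ and $\omega$.
All constants may depend on them, but never on the groups.
Throughout, $\Gamma=\prod_{j\in[m]}\Gamma_j$ is a product of abelian groups with projections $\pi_j$, each $\Omega_j\subseteq\Gamma_j$ has at most $\omega$ elements, and
\[
A:=\{g\in\Gamma : \pi_j(g)\notin\Omega_j\text{ for all }j\in[m]\}.
\]
For $J\subseteq[m]$, let $\Gamma_J$ be the subgroup of elements that vanish outside the coordinates in $J$.
We write $\gen{S}$ for the subgroup generated by $S$.

\subsection{Group-labelled graphs}
A \emph{$\Gamma$-labelling} of a graph $G$ is a map $\gamma\colon E(G)\to\Gamma$, and the \emph{value} of a subgraph $H$ is $\gamma(H):=\sum_{e\in E(H)}\gamma(e)$.
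To \emph{shift} at a vertex by an element $\delta$ with $2\delta=0$ is to add $\delta$ to the labels of all edges at that vertex.
Shifts preserve the values of cycles.
A wall is \emph{zero} if all its corridors have value~$0$.
In that case every path in it between two nails has value~$0$, and every subwall is zero.

We need two identities.
The first is a form of a familiar fact (compare~\cite[Lemma~2.5]{TY}).

\begin{observation}
\label{obs:cycle}
Let $O$ be a cycle and let $L_1,L_2,L_3$ be disjoint, possibly trivial, paths, where $L_i$ starts at $u_i$ and meets $O$ exactly in its last vertex.
Of the two paths from $u_i$ to $u_{i'}$ in $O\cup L_i\cup L_{i'}$, let $Q^+_{ii'}$ be the one that meets the third of the given paths, and let $Q^-_{ii'}$ be the other.
Then
\[
\gamma(O)=\sum_{i<i'}\bigl(\gamma(Q^+_{ii'})-\gamma(Q^-_{ii'})\bigr).
\]
\end{observation}

Indeed, the paths $L_i$ cancel, and each of the three arcs of $O$ is added twice and subtracted once.
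The second identity is the four-point condition for trees~\cite{Buneman}, and is checked in the same way.

\begin{observation}
\label{obs:path}
Let $Q$ be a path from $a$ to $b$.
Let $L$ and $L'$ be possibly trivial paths that start at $u$ and $v$, meet $Q$ exactly in their last vertices $x$ and $y$, and are disjoint outside $Q$.
Suppose that $x$ does not come after $y$ on $Q$.
If $Q_{av}$, $Q_{ub}$, and $Q_{uv}$ are the paths with the indicated ends in the tree $Q\cup L\cup L'$, then
\[
\gamma(Q)=\gamma(Q_{av})+\gamma(Q_{ub})-\gamma(Q_{uv}).
\]
\end{observation}

\subsection{Quoted results}
A \emph{separation} of $G$ is a pair $(S,T)$ of vertex sets with $G[S]\cup G[T]=G$, and its \emph{order} is $\abs{S\cap T}$.
A \emph{tangle of order $\tau$} consists of exactly one of $(S,T)$ and $(T,S)$ for each separation of order less than $\tau$, chosen so that $G[S_1]\cup G[S_2]\cup G[S_3]\ne G$ for any three members $(S_i,T_i)$.

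\begin{theorem}[Robertson, Seymour, and Thomas~{\cite[(2.3)]{RST}}]
\label{thm:grid}
For every $g\ge3$ there is an integer $\tau(g)\ge g$ such that for every tangle $\cT$ of order $\tau(g)$ in a graph $G$, there is a $(g,g)$-wall in $G$ that has a row in $G[T]$ for each $(S,T)\in\cT$ of order less than $g$.
\end{theorem}

\begin{theorem}[Wollan~{\cite[Theorem~1.1]{Wollan2010}}]
\label{thm:wollan}
Let $N$ be a vertex set in a graph labelled by an abelian group, and let $s\ge1$.
Then there are $s$ disjoint $N$-paths of non-zero value, or all such paths have a hitting set of size at most $50s^4$.
\end{theorem}

We also use the theorems of Menger, Tur\'an, and Ramsey.
The last includes its product form~\cite{GRS}: if $n$ is large in terms of $L$ and the number of colours, then every colouring of $\binom{[n]}2\times\binom{[n]}2$ is constant on $\binom X2\times\binom Y2$ for some sets $X$ and $Y$ of size $L$.

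\section{The structural main theorem}
\label{sec:statement}

\subsection{Handlebars}
We follow the terminology of~\cite{GHKOY}.
A \emph{$W$-handle} of a wall $W$ is a $V(W)$-path whose ends are ends of rows.
Order the ends of the rows by listing the left ends upwards and then the right ends downwards.
Two disjoint handles with ends $u<v$ and $u'<v'$, where $u<u'$, are \emph{in series} if $v<u'$, \emph{nested} if $v'<v$, and \emph{crossing} otherwise.
A set of disjoint handles has one of these three types if all its pairs do, and it is then \emph{pure}.

A \emph{$W$-handlebar} is a pure set of handles for which there are two paths, each in the first or last column, such that every handle runs from one to the other.
Two handlebars are \emph{non-mixing} if these paths can be chosen so that those of one handlebar are disjoint from those of the other.

All our handles will be \emph{left handles}, that is, they join the left ends of two rows, and so have a \emph{lower} and an \emph{upper} end.
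Call a family of pairwise disjoint pure sets of left handles \emph{separated} if no end from one set lies between two lower ends, or between two upper ends, from another set.
Such sets are pairwise non-mixing handlebars: for each set, take the shortest subpaths of the first column containing its lower ends and its upper ends, respectively.

\subsection{The main theorem}

\begin{definition}[{\cite[Definition~3.2]{GHKOY}}]
\label{def:obstruction}
A $\Gamma$-labelled graph $(H,\gamma)$ belongs to $\mathcal C(\kappa,\theta,\Gamma,A)$ if it has a wall $W$ of order at least $\theta$ and pairwise disjoint non-mixing $W$-handlebars $\cP_1,\dots,\cP_t$, where $t\ge1$ and $\abs{\cP_i}\ge\kappa$ for all $i$, with the following properties.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} $H$ consists of $W$ and these handles.
\item\label{O2} $W$ is zero.
\item\label{O3} $\gamma(P_1)+\dots+\gamma(P_t)\in A$ whenever $P_i\in\cP_i$ for all $i$.
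\item\label{O4} For each $i$, the values of the handles in the handlebars other than $\cP_i$ generate a subgroup disjoint from $A$.
\item\label{O5} If an integer combination $\sum_i\sum_{P\in\cP_i}f(P)\gamma(P)$ lies in $A$, then $\sum_{P\in\cP_i}f(P)$ is odd for every $\cP_i$ that is not in series.
\item\label{O6} An odd number of the handlebars are crossing, or some but not all are in series, or at least three are in series.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~3.3]{GHKOY}}]
\label{thm:main}
For all positive integers $m$, $\omega$, $k$, $\kappa$, and $\theta$, there is an integer $f_{m,\omega}(k,\kappa,\theta)$ with the following property.
Let $\Gamma$ and $A$ be as in Subsection~\ref{subsec:groups}, let $(G,\gamma)$ be a $\Gamma$-labelled graph, and let $\cO$ be the set of its cycles with values in $A$.
Then one of the following holds.
\begin{enumerate}[label=(\roman*)]
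\item\label{out1} $\cO$ contains $k$ disjoint cycles.
\item\label{out2} $\cO$ has a hitting set of size at most $f_{m,\omega}(k,\kappa,\theta)$.
\item\label{out3} After a sequence of shifts, there are a set $J\subseteq[m]$ and a subgraph $H$ of $G$ such that $H$, with its labels taken modulo $\Gamma_J$, belongs to $\mathcal C(\kappa,\theta,\Gamma/\Gamma_J,A+\Gamma_J)$, and $H$ contains a half-integral packing of $\kappa$ cycles of $\cO$.
\end{enumerate}
\end{theorem}

\subsection{Proof sketch}
Induction on $k$ gives a large wall that cannot be cut off from $\cO$.
We pass to a subwall that is zero in some coordinates, while each remaining coordinate can be adjusted in every large box.
The remaining coordinates form the set $J$, and we ignore them until the last step.

The deletion lemma yields a box with many disjoint sets of left handles, each set of bounded size and generating a value in $A$.
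From these we build handlebars satisfying \ref{O3}--\ref{O5}.
They close up into a half-integral packing of cycles, and into disjoint cycles if \ref{O6} fails.
Finally, we reroute one handle of each cycle to correct the coordinates in~$J$.

\section{Lemmas on products of abelian groups}
\label{sec:groups}

Fix $\rho$ such that every colouring of the edges of $K_\rho$ with $m\omega$ colours has a monochromatic triangle.
The next argument is modelled on the usual proof of Schur's theorem~\cite{GRS}.

\begin{lemma}
\label{lem:triangle}
Let $a,x_1,\dots,x_\rho\in\Gamma$.
Suppose that for each $j\in[m]$, either $\pi_j(a)\notin\Omega_j$ or $\pi_j(x_1),\dots,\pi_j(x_\rho)$ are distinct.
Then $a+x_i-x_{i'}\in A$ for some $i<i'$.
\end{lemma}

\begin{proof}
Otherwise, colour each pair $i<i'$ by a pair $(j,c)$ with $c=\pi_j(a+x_i-x_{i'})\in\Omega_j$.
Let $i<i'<i''$ be a triangle of colour $(j,c)$.
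Then $x_i-x_{i'}$, $x_{i'}-x_{i''}$, and their sum $x_i-x_{i''}$ have the same $j$-th coordinate, which must be $0$.
So $\pi_j(x_i)=\pi_j(x_{i'})$ and $\pi_j(a)=c\in\Omega_j$, a contradiction.
\end{proof}

We draw two consequences.
The first is a variant of~\cite[Corollary~7.2]{GHKKO}, and the second is a form of Neumann's theorem on coverings by cosets~\cite{Neumann}.

\begin{lemma}
\label{lem:short}
Let $g\in\Gamma$ and $S\subseteq\Gamma$.
If $g+\gen S$ meets $A$, then $g+s_1+\dots+s_n\in A$ for some $s_1,\dots,s_n\in S$, not necessarily distinct, with $0\le n<\rho$.
\end{lemma}

\begin{proof}
If $a\in A$ and $s\in\Gamma$, then $a+Ms\in A$ for every sufficiently large $M$ that is divisible by the orders of those $\pi_j(s)$ that have finite order.
We can therefore remove negative coefficients one at a time, and obtain $a=g+s_1+\dots+s_n\in A$ with all $s_i\in S$.
If $n\ge\rho$, then Lemma~\ref{lem:triangle} with $x_i:=s_1+\dots+s_i$ gives a shorter such sum.
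\end{proof}

\begin{lemma}
\label{lem:closure}
Let $\Delta$ be a subgroup of $\Gamma$ disjoint from $A$, and let $K:=\{j\in[m]:\abs{\pi_j(\Delta)}\ge\rho\}$.
Then $\Delta+\Gamma_K$ is disjoint from $A$.
\end{lemma}

\begin{proof}
By adding one coordinate at a time, it suffices to treat $\Delta+\Gamma_{\{j\}}$ for $j\in K$.
If this group meets $A$, then some $a\in\Delta$ has $\pi_{j'}(a)\notin\Omega_{j'}$ for all $j'\ne j$.
Choose $x_1,\dots,x_\rho\in\Delta$ with distinct $j$-th coordinates.
Lemma~\ref{lem:triangle} gives an element of $\Delta\cap A$, a contradiction.
\end{proof}

\section{Preparing the wall}
\label{sec:wall}

\subsection{Finding the wall}
Let $\cO$ be a set of cycles of $G$.
A wall in $G$ is \emph{tied} to $\cO$ if, for every $X\subseteq V(G)$ and every set $N$ of more than $2(\abs X+2)^2$ nails, $G-X$ contains a cycle of $\cO$ and three disjoint paths from this cycle to $N$.
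Subwalls inherit this property.

\begin{lemma}
\label{lem:tied}
Let $g\ge3$ and $p\ge0$.
Suppose that $\cO$ has no hitting set of size at most $2p+3\tau(g)$, but that for each $O\in\cO$, the cycles of $\cO$ disjoint from $O$ have a hitting set of size at most $p$.
Then $G$ has a wall of order $g$ tied to $\cO$.
\end{lemma}

\begin{proof}
Let $(S,T)$ be a separation of order less than $\tau(g)$.
Since $S\cap T$ is not a hitting set, $G[S]$ or $G[T]$ contains a cycle of $\cO$.
If both did, then every cycle avoiding $S\cap T$ would be disjoint from one of these two cycles, and $\cO$ would have a hitting set of size at most $2p+\tau(g)$.
So exactly one does.
Let $\cT$ consist of those $(S,T)$ for which it is $G[T]$.
Given three members $(S_i,T_i)$, some cycle of $\cO$ avoids all three sets $S_i\cap T_i$, and hence all three sets $S_i$.
Thus $\cT$ is a tangle.
Let $W$ be the wall given by Theorem~\ref{thm:grid}.

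Let $X$ and $N$ be as in the definition.
As $\abs N\le2g^2$, we have $\abs X+2<g$, so $G-X$ contains some $O\in\cO$.
If the three paths do not exist, then Menger's theorem gives a separation $(S,T)$ of $G$ of order at most $\abs X+2$ with $N\subseteq S$ and $V(O)\subseteq T$.
It belongs to $\cT$, so $G[T]$ contains a row.
Every column avoiding $S\cap T$ meets this row and therefore avoids $S$.
There is such a column, so every row avoiding $S\cap T$ avoids $S$ as well.
Hence each nail in $N$ lies in a row and a column that both meet $S\cap T$.
A row and a column share at most two nails, so $\abs N\le2(\abs X+2)^2$, a contradiction.
\end{proof}

\subsection{Cleaning the wall}
The following lemma will be applied to one coordinate at a time.

\begin{lemma}
\label{lem:clean}
For all $g\ge3$ and $n\ge1$ there is an integer $h$ such that every wall $W$ of order at least $h$, labelled by any abelian group, satisfies one of the following.
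\begin{enumerate}[label=(\alph*)]
\item\label{clean-a} The ends of the first row are joined by $n$ paths in $W$ with distinct values.
\item\label{clean-b} After a sequence of shifts, $W$ has a zero subwall of order $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that \ref{clean-a} fails, and let $R$ be the first row.
Since $W$ is a subdivision of a $3$-connected graph, every cycle $O$ of $W-V(R)$ is joined to $R$ by three disjoint paths.
Apply Observation~\ref{obs:cycle}, and extend each $Q^\pm_{ii'}$ along $R$ to the ends of $R$.
The extensions cancel, so $\gamma(O)$ is a sum of three differences of values of paths between the ends of $R$.
Thus the cycles of $W-V(R)$ take at most $n^6$ values.

Consider the odd rows other than the first and last row.
The union of two of them with two columns contains a unique cycle, which we call a \emph{rectangle}.
Let $L$ be large in terms of $g$ and $n$.
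By the product form of Ramsey's theorem, if $h$ is large, we can choose $L+2$ of these rows and $L+2$ columns whose rectangles all have the same value $w$.
Number the chosen rows, and the chosen columns, by $0,\dots,L+1$.
Column $x$ meets row $y$ in a corridor, entering from below at its left end $a_{x,y}$ and leaving upwards at its right end $b_{x,y}$; see Figure~\ref{fig:lattice}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \y in {0,1,2} {\draw[gray] (0.5*\y-0.3,\y) -- (0.5*\y+4,\y);}
\foreach \x in {0,1,2} {\foreach \y in {0,1} {\draw[gray] (1.6*\x+0.5*\y+0.5,\y) -- ++(0,1);}}
\draw[very thick] (0,0) -- (1.6,0);
\draw[very thick] (0.5,0) -- (0.5,1);
\foreach \x in {0,1,2} {\foreach \y in {0,1,2} {
  \fill (1.6*\x+0.5*\y,\y) circle (2pt);
  \draw[fill=white] (1.6*\x+0.5*\y+0.5,\y) circle (2pt);}}
\node[below] at (-0.15,-0.07) {\small $a_{x,y}$};
\node[below] at (0.62,0) {\small $b_{x,y}$};
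\node[below] at (1.75,-0.07) {\small $a_{x+1,y}$};
\node[above] at (0.3,1) {\small $a_{x,y+1}$};
\begin{scope}[xshift=6.5cm,x={(0.5cm,0cm)},y={(0.25cm,0.433cm)}]
\foreach \x in {0,...,4} {\foreach \y in {0,...,4} {
  \draw[gray,fill=gray!20] (\x,\y) -- (\x+1,\y) -- (\x,\y+1) -- cycle;}}
\draw[very thick] (4,2) -- (2,4) -- (0,4) -- (0,2) -- (2,0) -- (4,0) -- cycle;
\end{scope}
\end{tikzpicture}
\caption{The three steps through $b_{x,y}$ (left) form a shaded triangle of the lattice (right). A regular hexagon uses at most one step from each shaded triangle.}
\label{fig:lattice}
\end{figure}

Let $x,y\in[L]$, and let $P$ be the shortest subpath of column $x$ between any two chosen rows, or of row $y$ between any two chosen columns.
Then $P$ is the intersection of two rectangles whose symmetric difference is a third, so $2\gamma(P)=w$.
The subpath of column $x$ between rows $y-1$ and $y+1$ consists of two such paths and the corridor $E$ from $a_{x,y}$ to $b_{x,y}$.
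Hence $2\gamma(E)=-w$.

The vertices $a_{x,y}$, $a_{x+1,y}$, and $a_{x,y+1}$ are joined in pairs by three paths through $b_{x,y}$, which we call \emph{steps}.
Let $\alpha_{x,y}$ and $\beta_{x,y}$ be the values of the horizontal and vertical steps from $a_{x,y}$, and let $\delta_{x,y}$ be the value of the third, diagonal step.
The preceding paragraph gives
\[
2\alpha_{x,y}=2\beta_{x,y}=0 \qquad\text{and}\qquad \delta_{x,y}=\alpha_{x,y}+\beta_{x,y}+w .
\]
Also $\delta_{x,y}+\beta_{x+1,y}+\alpha_{x,y+1}=w$ for $x,y<L$, since these three steps form a rectangle.
So the horizontal and vertical steps sum to $0$ around each unit square of $[L]^2$.
It follows that their sum along a walk from $(1,1)$ to $(x,y)$ in $[L]^2$ is an element $p_{x,y}$ independent of the walk, and $2p_{x,y}=0$.
Shift by $p_{x,y}$ at each $a_{x,y}$.
Now the horizontal and vertical steps within $[L]^2$ have value $0$, and the diagonal steps have value $w$.

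Regard these steps as the edges of a triangular lattice on $[L]^2$.
A subgraph of the lattice that uses at most one step through each $b_{x,y}$ corresponds to a subdivision of itself in $W-V(R)$.
In particular, the triangle with corners $(d+1,1)$, $(d+1,d+1)$, and $(1,d+1)$ gives a cycle of value $dw$ for each $d\in[n^6+1]$.
Two of these values agree, so $qw=0$ for some $q\in[n^6]$.

Draw the lattice with equilateral triangles, and take a tiling by regular hexagons of side $q$ along its lines.
Steps of the tiling never meet at an angle of $60^\circ$, so no two pass through the same $b_{x,y}$.
Each side of a hexagon consists of $q$ parallel steps and hence has value $0$.
As $L$ is large, the tiling contains an elementary $(g,g)$-wall whose edges are sides of hexagons.
This gives~\ref{clean-b}.
\end{proof}

\section{Collecting handles}
\label{sec:handles}

In this section and the next, $(G,\gamma)$ is a $\Gamma$-labelled graph.
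For a set $N$, let $\Lambda(G,N)$ be the subgroup generated by the values of the paths in $G$ with both ends in $N$.
We allow $N$ to contain vertices outside $G$.
This group is monotone in $G$ and in $N$, and it is already generated by the values of the $N$-paths.
We say that $(G,N)$ is \emph{$r$-robust} if $\Lambda(G-X,N)$ meets $A$ for every set $X$ of at most $r$ vertices.

\subsection{The deletion lemma}
Note that the subgraphs in the following lemma may be arbitrarily large.

\begin{lemma}
\label{lem:delete}
Let $r\ge1$ and $s:=3\rho(2r+1)$.
Let $(G,N)$ be $3\rho r$-robust, and let $T_1,\dots,T_s$ be disjoint connected subgraphs of $G$, each meeting $N$.
Then $(G-V(T_i),N)$ is $r$-robust for some $i$.
\end{lemma}

\begin{proof}
Suppose that for each $i$ there is a set $X_i$ of at most $r$ vertices outside $T_i$ such that $\Lambda(G-V(T_i)-X_i,N)$ is disjoint from $A$.
Form a graph on $[s]$ by joining $i$ and $i'$ whenever $X_i$ meets $T_{i'}$.
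It has at most $rs$ edges, so by Tur\'an's theorem it has an independent set $I$ of size $3\rho$.
The graph $G':=G-\bigcup_{i\in I}X_i$ contains $F:=\bigcup_{i\in I}T_i$, and $\Lambda(G',N)$ meets $A$.

We claim that $\Lambda(G',N)$ is generated by the values of those $N$-paths in $G'$ that meet at most three components of $F$.
Indeed, let $Q$ be an $N$-path in $G'$ meeting at least four.
Two of these components contain no end of $Q$.
In each of the two, take a shortest path from $N$ to $Q$.
Observation~\ref{obs:path} expresses $\gamma(Q)$ by the values of three other $N$-paths in $Q\cup F$.
Each of them omits a subpath of $Q$ from one of the two components to an end of $Q$, and so has fewer edges outside $F$ than $Q$ has.
The claim follows by induction on this number of edges.

By Lemma~\ref{lem:short}, fewer than $\rho$ of these generators suffice to generate an element of $A$.
The corresponding paths together meet fewer than $3\rho$ components of $F$, so they all avoid some $T_i$ with $i\in I$.
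They also avoid $X_i$, contrary to the choice of $X_i$.
\end{proof}

\subsection{Setting aside paths}
A \emph{bundle} is a set of at most $t_0:=(m+1)\rho^m$ disjoint paths whose values generate a subgroup meeting $A$.

\begin{lemma}
\label{lem:bundles}
For every $n$ there is an integer $r\ge1$ such that if $(G,N)$ is $r$-robust, then $G$ contains $n$ pairwise disjoint bundles of $N$-paths.
\end{lemma}

\begin{proof}
Let $\varphi(x):=50(3\rho(2x+1))^4$.
Suppose that $(G,N)$ is $\varphi(x)$-robust and that $\Delta$ is a subgroup disjoint from $A$.
Then no set of at most $\varphi(x)$ vertices hits all $N$-paths with values outside $\Delta$.
Theorem~\ref{thm:wollan}, applied in $\Gamma/\Delta$, gives $3\rho(2x+1)$ disjoint such paths.
By Lemma~\ref{lem:delete}, we can delete the vertices of one of them and retain an $x$-robust pair.
If $r$ is obtained from $1$ by applying $\varphi$ a total of $nt_0$ times, then we can pick and delete a path in this way $nt_0$ times, with a free choice of $\Delta$ each time.
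So it suffices to build one bundle with at most $t_0$ picks.

Suppose that we have picked $i\ge0$ paths for this bundle, and that their values generate $\Delta_i$.
Put $K_i:=\{j:\abs{\pi_j(\Delta_i)}\ge\rho\}$ and $\Delta_i^+:=\Delta_i+\Gamma_{K_i}$.
If $\Delta_i$ meets $A$, we stop.
Otherwise $\Delta_i^+$ is disjoint from $A$ by Lemma~\ref{lem:closure}, and we pick a path with value outside $\Delta_i^+$.
The sets $K_i$ are increasing, the groups $\Delta_i^+$ are strictly increasing, and $\abs{\Delta_i^+/\Gamma_{K_i}}\le\rho^m$.
Hence the pairs $(\abs{K_i},\abs{\Delta_i^+/\Gamma_{K_i}})$ are distinct, and we stop within $t_0$ picks.
\end{proof}

\subsection{Setting aside a wall}
We want the paths of Lemma~\ref{lem:bundles} to be handles.
To achieve this, we first delete a box and move the set $N$ to its ports, using the following lemma.

\begin{lemma}
\label{lem:fan}
Let $a\notin N$, and suppose that $G$ contains three paths of value $0$ from $a$ to $N$ that pairwise share only $a$.
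Then $\Lambda(G,N\cup\{a\})=\Lambda(G,N)$.
\end{lemma}

\begin{proof}
Call the three paths \emph{legs}, and let $Q$ be a path from $a$ to some $b\in N$.
We show that $\gamma(Q)\in\Lambda(G,N)$ by induction on the number of edges of $Q$ outside the legs.
Two legs avoid $b$.
Follow them from their ends $u,v\in N$ until they first meet $Q$, at $x$ and $y$ respectively, where $x$ does not come after $y$.
By Observation~\ref{obs:path}, it suffices to show that $\gamma(Q_{av})\in\Lambda(G,N)$.
If $y=a$, then $Q_{av}$ is a leg and has value $0$.
Otherwise the part of $Q$ from $y$ to $b$ leaves the leg of $v$ without passing through $a$, so it has an edge outside the legs.
Then the induction hypothesis applies to $Q_{av}$.
\end{proof}

\begin{lemma}
\label{lem:box}
For all $r,\ell_0\ge1$ and every even $h\ge4$, there is an integer $g\ge3$ with the following property.
Let $W$ be a zero wall in $G$ of order at least $g$ that is tied to a set of cycles with values in $A$.
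Then $W$ has a box $B$ of order at least $\ell_0$, whose number of rows is divisible by $h$, such that for the set $N_B$ of its $h$-ports, $\bigl(G-(V(B)\setminus N_B),N_B\bigr)$ is $r$-robust.
\end{lemma}

\begin{proof}
Let $\ell\ge\max\{\ell_0,(r+3)h\}$ be a multiple of $h$, and let $g$ be large.
For $i\in[3\rho(4r+1)]$, let $B_i$ be the box with rows $(i-1)\ell+1,\dots,i\ell$ and columns $r+5,\dots,r+4+\ell$.
Let $T_i$ be the union of $B_i$ and row $(i-1)\ell+2$ of $W$.
Let $N$ be the set of nails $(2,y)$ with $y\equiv2\pmod h$ that are not in the last row.
The graphs $T_i$ are disjoint and connected, and each meets $N$.

Since $g$ is large, $\abs N>2(6\rho r+2)^2$.
As $W$ is tied, Observation~\ref{obs:cycle} shows that $(G,N)$ is $6\rho r$-robust.
By Lemma~\ref{lem:delete}, $(G-V(T_i),N)$ is $2r$-robust for some $i$.
Put $B:=B_i$ and $G':=G-(V(B)\setminus N_B)$, and let $X$ be a set of at most $r$ vertices.

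Each $a=(2,y)\in N$ has three \emph{arms} in $W$, which pairwise share only $a$.
They lead from $a$ to $(2,y-1)$, to $(3,y)$, and via $(1,y)$ to $(1,y+1)$, and then follow rows $y-1$, $y$, and $y+1$ to column $r+4$.
Arms of different vertices of $N$ are disjoint.
So the set $N'$ of vertices of $N$ whose arms all avoid $X$ satisfies $\abs{N\setminus N'}\le r$.
Deleting $X\cup(N\setminus N')$ from $G-V(T_i)$, we see that $\Lambda(G'-X,N')$ meets $A$.

Let $a\in N'$, and let $Y$ be a set of at most two vertices other than $a$.
Then $X\cup Y$ misses an arm of $a$, one of the $r+3$ columns $2,\dots,r+4$, and one of the at least $r+3$ initial segments of rows of $W$ that end in $N_B$.
The union of these three paths connects $a$ to $N_B$.
By Menger's theorem, $(W\cap G')-X$ therefore contains three paths from $a$ to $N_B$ that pairwise share only $a$.
They have value $0$ because $W$ is zero.
Applying Lemma~\ref{lem:fan} to each $a\in N'$ in turn gives $\Lambda(G'-X,N')\subseteq\Lambda(G'-X,N_B)$, so the latter group meets $A$.
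\end{proof}

\section{Building and closing handlebars}
\label{sec:handlebars}

We first turn bundles into handlebars.

\begin{lemma}
\label{lem:handlebars}
For every $\kappa\ge2$ there is an integer $n$ with the following property.
Suppose that $0\notin A$, and let $B$ be a zero wall in $G$ with $n$ pairwise disjoint bundles of left handles.
Let $W^*$ be a box of $B$ that uses all rows but not the first column.
Then there is a separated family of $W^*$-handlebars $\cP_1,\dots,\cP_t$ of size $\kappa$, with $t\in[t_0]$, that satisfies \ref{O3}--\ref{O5}.
Each new handle consists of given handles, subpaths of the first column of $B$, and initial segments of two rows of $B$ at which given handles end.
\end{lemma}

\begin{proof}
\emph{Making the bundles alike.}
We may assume that all bundles have the same size $p$.
Write the $x$-th bundle as $\{P_{1,x},\dots,P_{p,x}\}$.
Colour each pair $x<x'$ by the relative order of the $4p$ ends of the two bundles, together with the set of pairs $(i,j)$ for which $\pi_j(\gamma(P_{i,x}))=\pi_j(\gamma(P_{i,x'}))$.
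By Ramsey's theorem, we may assume that all pairs have the same colour and that there are still as many bundles as we need.
Then for each $i$ there is a set $D_i\subseteq[m]$ such that the values of $P_{i,1},P_{i,2},\dots$ are distinct in each coordinate in $D_i$ and equal in every other coordinate.
They all lie in $g_i+\Gamma_{D_i}$, where $g_i:=\gamma(P_{i,1})$.

\emph{Choosing multiplicities.}
Call a family $(d_i:i\in I)$ of integers, with $I\subseteq[p]$, \emph{feasible} if $\sum_{i\in I}(d_ig_i+\Gamma_{D_i})$ meets $A$.
The first bundle shows that a feasible family exists.
Choose one with $\abs I$ minimum and, subject to this, with the fewest odd terms.
As $0\notin A$, we may assume that $I=[t]$ with $t\ge1$.

Take $e\in\sum_{i\in I}\Gamma_{D_i}$ with $e+\sum_id_ig_i\in A$, and let $\varepsilon_i\in\{1,2\}$ have the parity of $d_i$.
Apply Lemma~\ref{lem:short} with $g:=e+\sum_i\varepsilon_ig_i$ and $S:=\{2g_i:i\in I\}$.
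It shows that, without changing parities, we may assume that $1\le d_i\le2\rho$ for all $i$.

\emph{Selecting handles.}
Let $b:=m\omega\kappa^{t_0}+1$.
Take disjoint intervals, each of $b$ indices of bundles: first $\kappa d_1$ intervals of \emph{class} $1$, then $\kappa d_2$ of class $2$, and so on up to class $t$.
From each interval of class $i$, independently choose a uniformly random index $x$, and select $P_{i,x}$.
Divide the selected handles of class $i$ into $\kappa$ \emph{batches} of $d_i$ consecutive handles.

Fix one batch of each class, and let $\sigma$ be the total value of their handles.
If $j\notin\bigcup_{i\in I}D_i$, then $\pi_j(\sigma)\notin\Omega_j$ by feasibility.
Otherwise one of the independent summands of $\pi_j(\sigma)$ is uniform on $b$ values, so $\pi_j(\sigma)\in\Omega_j$ with probability at most $\omega/b$.
Since $m\kappa^t\omega/b<1$, we can fix a selection in which $\sigma\in A$ for all $\kappa^t$ choices of batches.

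All pairs of bundles have the same colour, so each class is pure and its lower ends are monotone in the index.
Moreover, the index of a selected handle lies on the same side of all indices of any other class.
So each end of this handle compares in the same way with all lower ends of that class, and likewise with all its upper ends.
Thus the classes form a separated family.

\emph{Splicing.}
Consider a batch whose handles have lower ends $u_1<\dots<u_d$ and corresponding upper ends $v_1,\dots,v_d$.
If its class is in series, join $v_s$ to $u_{s+1}$ for each $s<d$.
Otherwise join $v_s$ to $v_{s+1}$ for odd $s<d$, and $u_s$ to $u_{s+1}$ for even $s<d$.
Two joined ends are consecutive among the ends of all selected handles, so we can make the joins by disjoint subpaths of the first column.
The batch becomes a path.
Its ends are $u_1$ and $u_d$ if the class is not in series and $d$ is even, and are $u_1$ and $v_d$ otherwise.

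Extend these paths along the rows to $W^*$, and let $\cP_i$ be the set of the $\kappa$ handles obtained from class $i$.
By the description of the ends, $\cP_i$ is in series if $d_i$ is even and has the type of class $i$ if $d_i$ is odd, and the family is still separated.

Since $B$ is zero, each new handle has the total value of its batch.
This gives \ref{O3}.
It also shows that a combination $\sum_i\sum_{P\in\cP_i}f(P)\gamma(P)$ lies in $\sum_i(f_id_ig_i+\Gamma_{D_i})$, where $f_i:=\sum_{P\in\cP_i}f(P)$, and that the $i$-th term can be omitted if $f$ vanishes on $\cP_i$.
Suppose that the combination lies in $A$.
By the minimality of $I$, no term can be omitted, which is \ref{O4}.
By the minimality of the number of odd terms, $f_i$ is odd whenever $d_i$ is odd, which gives \ref{O5}.
\end{proof}

The next lemma closes handlebars into cycles.
It does not involve the labelling.

\begin{lemma}
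\label{lem:close}
Let $\cP_1,\dots,\cP_t$ be a separated family of $W$-handlebars of size $\kappa\ge2$, where $t\ge1$ and $W$ has at least $t\kappa$ columns.
Then there is a half-integral packing of $\kappa$ cycles, each consisting of one handle from every $\cP_i$ and of paths in $W$, in which no handle is used twice.
If \ref{O6} fails, then the cycles can be chosen disjoint.
\end{lemma}

\begin{proof}
Identify the ends of the handles with the indices of their rows.
A matching on some of these ends is \emph{non-crossing} if any two of its pairs are nested or in series.
Such a matching can be realised by disjoint paths in $W$, using any prescribed set of columns with one column per pair.
Indeed, assign the columns from left to right to the pairs $\{y,y'\}$ in order of increasing $\abs{y-y'}$, and join each pair within the union of its two rows and its column.

Any nonempty set of the handles can be closed into a single cycle by a non-crossing matching.
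To see this, as long as there are at least two paths, match two ends that belong to different paths and are consecutive among the unmatched ends, thereby merging these paths.
Then match the last two ends.

Now partition the handles into $\kappa$ sets, each containing one handle from every $\cP_i$, and close each set into a cycle using $t$ columns of its own.
Every row and every column is assigned to at most one cycle, and a vertex lies in at most one row and at most one column.
So the packing is half-integral.

Suppose that \ref{O6} fails.
It suffices to find one non-crossing matching on all $2t\kappa$ ends that produces $\kappa$ cycles of the required form.
If all handlebars are in series, then $t\le2$.
For $t=1$, match the two ends of each handle.
For $t=2$, all ends of one handlebar precede all ends of the other, and we match the $x$-th lowest end to the $x$-th highest for every $x$.

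Otherwise, no handlebar is in series and the number $c$ of crossing handlebars is even.
The ends form $2t$ \emph{runs} of $\kappa$ consecutive ends, namely the lower ends and the upper ends of each handlebar.
Take one handle from each handlebar, and a non-crossing matching that closes them into a cycle.
This pairs up the runs.
Match the ends of any two paired runs in reverse order; the resulting matching is non-crossing.
A nested handlebar also joins its two runs in reverse order, whereas a crossing handlebar preserves the order.
Thus one tour through all runs reverses the order $t+(t-c)$ times.
This number is even, so the tour from any end returns to that end, and we obtain the $\kappa$ cycles.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\kappa$ and $\theta$, and write $f(k)$ for $f_{m,\omega}(k,\kappa,\theta)$.
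We use induction on $k$, starting with $f(1):=0$.
Let $k\ge2$ and $\kappa^*:=\max\{k,\kappa\}$.
Take $n$ from Lemma~\ref{lem:handlebars} for $\kappa^*$, and $r$ from Lemma~\ref{lem:bundles} for $n$.
Put $g_{m+1}:=3$.
For $z=m,\dots,0$, let $h_z\ge4$ be an even integer that satisfies Lemma~\ref{lem:clean} for $g_{z+1}$ and $m\omega+1$, and take $g_z$ from Lemma~\ref{lem:box} for $r$, $h_z$, and $\ell_0:=(m+2\kappa^*)h_z+\theta+t_0\kappa^*$.
Finally, let
\[
f(k):=2f(k-1)+3\tau(g_0).
\]

Suppose that all three outcomes fail for $(G,\gamma)$.
For each $O\in\cO$, the graph $G-V(O)$ has no $k-1$ disjoint cycles of $\cO$ and does not satisfy \ref{out3}.
By induction, its cycles in $\cO$ have a hitting set of size at most $f(k-1)$.
So Lemma~\ref{lem:tied} gives a wall of order $g_0$ tied to $\cO$.

Choose a maximal set $Z\subseteq[m]$ such that, after a sequence of shifts, this wall has a subwall $W$ of order $g_{\abs Z}$ that is zero in every coordinate in $Z$.
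The empty set qualifies, so $Z$ exists.
Perform these shifts, and put $J:=[m]\setminus Z$ and $h:=h_{\abs Z}$.
Shifts in one coordinate do not affect the others, so Lemma~\ref{lem:clean} and the maximality of $Z$ give the following.
\begin{enumerate}[label=$(\ast)$]
\item\label{star} For each $j\in J$, every box of $W$ of order $h$ contains $m\omega+1$ paths between the ends of its first row whose values have distinct $j$-th coordinates.
\end{enumerate}

We now work in $\overline\Gamma:=\Gamma/\Gamma_J$, where $W$ is zero.
Since $\cO\ne\emptyset$, we have $A\ne\emptyset$, so the image $\overline A$ of $A$ is defined by avoiding $\Omega_j$ for all $j\in Z$.
Thus $\overline\Gamma$ and $\overline A$ are again as in Subsection~\ref{subsec:groups}, with a trivial group and an empty forbidden set for each $j\in J$.
Let $B$ be the box given by Lemma~\ref{lem:box}, and let $W^*$ be the box of $B$ that uses all rows and all columns except the first $mh+1$.
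The order of $W^*$ is at least $\theta+t_0\kappa^*$.

If $0\notin\overline A$, apply Lemma~\ref{lem:bundles} to the $r$-robust pair $(G-(V(B)\setminus N_B),N_B)$.
This gives $n$ disjoint bundles of left handles of $B$ with ends in $N_B$.
Lemma~\ref{lem:handlebars} turns them into a separated family of $W^*$-handlebars of size $\kappa^*$ satisfying \ref{O3}--\ref{O5}.
If $0\in\overline A$, take instead $\kappa^*$ disjoint subpaths of the first column of $B$ between consecutive $h$-ports, and extend them along the rows to $W^*$.
They form a single handlebar in series, which satisfies \ref{O3} but not \ref{O6}.

In both cases Lemma~\ref{lem:close} gives a half-integral packing of $\kappa^*$ cycles, and these cycles are disjoint if \ref{O6} fails.
As $W^*$ is zero, \ref{O3} shows that their values avoid $\Omega_j$ for all $j\in Z$.

It remains to correct the coordinates in $J$.
For each of the cycles $O$, choose one of its handles.
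This handle follows some row $y\equiv1\pmod h$ of $B$ from the first column to $W^*$.
For $j\in J$, consider the box of $B$ with rows $y,\dots,y+h-1$ and columns $(j-1)h+2,\dots,jh+1$.
These boxes, over all $O$ and $j$, are disjoint from each other and from $W^*$, and each meets the handles exactly in its first row.
Replace that row by one of the paths from \ref{star}, chosen uniformly and independently at random.
For each $j\in J$, the new value of $O$ has its $j$-th coordinate in $\Omega_j$ with probability at most $\omega/(m\omega+1)$.
Hence some choice puts $O$ in $\cO$.
No two cycles share a handle, so we can do this for each cycle separately.

The modified handles are still disjoint, and they keep their ends and their values modulo $\Gamma_J$.
If \ref{O6} fails, we have found $\kappa^*\ge k$ disjoint cycles of $\cO$, so \ref{out1} holds.
If \ref{O6} holds, then $0\notin\overline A$.
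In that case the union $H$ of $W^*$ and the handles satisfies \ref{O1}--\ref{O6} modulo $\Gamma_J$ and contains a half-integral packing of $\kappa^*\ge\kappa$ cycles of $\cO$, so \ref{out3} holds.
Either way we have a contradiction.
\end{proof}

\section{Applications and discussion}
\label{sec:applications}

For completeness, we derive Theorem~\ref{thm:ep}, following~\cite{GHKOY}.

\begin{proof}[Proof of Theorem~\ref{thm:ep}]
Apply Theorem~\ref{thm:main} with $\kappa=\theta=3$, and suppose that \ref{out3} holds.
Take one handle from each handlebar.
By \ref{O3}, their values in $\Gamma/\Gamma_J$ lift to $a_1,\dots,a_t\in\Gamma$ with sum $a\in A$.
By \ref{ep1}, an even multiple of $a$ lies in $A$, so all handlebars are in series by \ref{O5}.
Then $t\ge3$ by \ref{O6}.
By \ref{ep2}, two of the elements $a_1$, $a_2$, and $a_3+\dots+a_t$ generate a subgroup meeting $A$, contrary to \ref{O4}.
\end{proof}

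Taking $\kappa=k$ in Theorem~\ref{thm:main} gives $k$ cycles of $\cO$ forming a half-integral packing, or a bounded hitting set.
So the argument above also reproves the main theorem of~\cite{GHKKO}.
It shows in addition that all handles of the obstruction can be attached to the same side of the wall.

The necessity of conditions \ref{ep1} and \ref{ep2} in Theorem~\ref{thm:ep} is a separate statement.
It is proved by explicit examples in~\cite[Section~8]{GHKOY}, and we do not repeat them.
We have made no attempt to optimise the function $f_{m,\omega}$.

\begin{thebibliography}{99}

\bibitem{Buneman}
P.~Buneman, \emph{A note on the metric properties of trees}, J. Combin. Theory Ser. B \textbf{17} (1974), 48--50.

\bibitem{DN}
I.~J. Dejter and V.~Neumann-Lara, \emph{Unboundedness for generalized odd cyclic transversality}, Combinatorics (Eger, 1987), Colloq. Math. Soc. J\'anos Bolyai, vol.~52, North-Holland, 1988, 195--203.

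\bibitem{EP}
P.~Erd\H{o}s and L.~P\'osa, \emph{On independent circuits contained in a graph}, Canad. J. Math. \textbf{17} (1965), 347--352.

\bibitem{GHKKO}
J.~P. Gollin, K.~Hendrey, K.~Kawarabayashi, O.~Kwon, and S.~Oum, \emph{A unified half-integral Erd\H{o}s-P\'osa theorem for cycles in graphs labelled by multiple abelian groups}, J. Lond. Math. Soc. \textbf{109} (2024), e12858. arXiv:2102.01986.

\bibitem{GHKOY}
J.~P. Gollin, K.~Hendrey, O.~Kwon, S.~Oum, and Y.~Yoo, \emph{A unified Erd\H{o}s-P\'osa theorem for cycles in graphs labelled by multiple abelian groups}, Math. Ann. \textbf{393} (2025), 2507--2559. arXiv:2209.09488.

\bibitem{GRS}
R.~L. Graham, B.~L. Rothschild, and J.~H. Spencer, \emph{Ramsey theory}, second ed., Wiley, 1990.

\bibitem{HJW}
T.~Huynh, F.~Joos, and P.~Wollan, \emph{A unified Erd\H{o}s-P\'osa theorem for constrained cycles}, Combinatorica \textbf{39} (2019), 91--133.

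\bibitem{KY}
O.~Kwon and Y.~Yoo, \emph{Erd\H{o}s-P\'osa property of $A$-paths in unoriented group-labelled graphs}, Combinatorica \textbf{46} (2026), Article~9. arXiv:2411.05372.

\bibitem{Neumann}
B.~H. Neumann, \emph{Groups covered by finitely many cosets}, Publ. Math. Debrecen \textbf{3} (1954), 227--242.

\bibitem{Reed}
B.~Reed, \emph{Mangoes and blueberries}, Combinatorica \textbf{19} (1999), 267--296.

\bibitem{RST}
N.~Robertson, P.~Seymour, and R.~Thomas, \emph{Quickly excluding a planar graph}, J. Combin. Theory Ser. B \textbf{62} (1994), 323--348.

\bibitem{TY}
R.~Thomas and Y.~Yoo, \emph{Packing cycles in undirected group-labelled graphs}, J. Combin. Theory Ser. B \textbf{161} (2023), 228--267.

\bibitem{Thomassen}
C.~Thomassen, \emph{On the presence of disjoint subgraphs of a specified type}, J. Graph Theory \textbf{12} (1988), 101--111.

\bibitem{Wollan2010}
P.~Wollan, \emph{Packing non-zero $A$-paths in an undirected model of group labeled graphs}, J. Combin. Theory Ser. B \textbf{100} (2010), 141--150.

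\bibitem{Wollan2011}
P.~Wollan, \emph{Packing cycles with modularity constraints}, Combinatorica \textbf{31} (2011), 95--126.

\end{thebibliography}

\end{document}
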